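\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Mixed curvature and ampleness of the canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chu, Lee and Tam on the canonical bundle of a compact K\"ahler manifold with non-positive mixed curvature. The non-positive, negative and quasi-negative cases all follow from one differential inequality. In the quasi-negative case we obtain ampleness directly, without passing through bigness or rational curves. The only results quoted are the Aubin-Yau theorem, the positivity of Tian's $\alpha$-invariant and Kodaira's embedding theorem.
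\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,h)$ be a compact connected K\"ahler manifold with curvature tensor $R$. For constants $\alpha,\beta$, Chu-Lee-Tam \cite{CLT} introduced the mixed curvature
\[
\mathcal C_{\alpha,\beta}(X)=\alpha\Ric(X,\bar X)+\beta|X|_h^{-2}R(X,\bar X,X,\bar X),\qquad 0\ne X\in T^{1,0}M.
\]
It interpolates between the Ricci curvature and the holomorphic sectional curvature, and a bound on Ni's $k$-Ricci curvature gives a bound on $\mathcal C_{k-1,n-k}$. We are concerned with the condition
\begin{equation}\label{e-negative}
\mathcal C_{\alpha,\beta}(X)+\ddb\phi(X,\bar X)\le\lambda|X|_h^2\qquad\text{for all }X\neq0,
\end{equation}
where $\phi$ is a smooth function and $\lambda$ is a continuous function on $M$. Our aim is a simple proof of the following:

\begin{thm}\label{t-main}
Assume that \eqref{e-negative} holds with $\alpha\ge0$ and $\beta>0$.
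\begin{enumerate}
\item[{\bf(a)}] If $\lambda\le0$, then $K_M$ is nef.
\item[{\bf(b)}] If $\lambda<0$, then $K_M$ is ample, $M$ is projective, and $M$ carries a K\"ahler-Einstein metric of negative scalar curvature.
\item[{\bf(c)}] If $\lambda$ is quasi-negative, then all the conclusions of {\bf(b)} still hold. In particular $\int_Mc_1(K_M)^n>0$ and $K_M$ is big.
\end{enumerate}
\end{thm}

Here quasi-negative means non-positive everywhere and negative somewhere, and nef means that $c_1(K_M)$ lies in the closure of the K\"ahler cone. Theorem \ref{t-main} is \cite[Theorem 1.1]{CLT}, except that ampleness in {\bf(c)} is asserted there only when $M$ has no rational curves. For $\alpha>0$ and $\phi=0$, this extra assumption was removed by S. Zhang \cite{Zhang25}, starting from the bigness proved in \cite{CLT}.

For $\alpha=0$ and $\phi=0$, the theorem is due to Wu-Yau \cite{WY1,WY2}, Tosatti-Yang \cite{TY} and Diverio-Trapani \cite{DT}. In \cite{CLT}, parts {\bf(a)} and {\bf(b)} are proved with a twisted K\"ahler-Ricci flow. Li-Ni-Zhu \cite{LNZ} then gave an elliptic proof of these two parts for $\alpha>0$ and $\phi=0$.

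Most of the weight of the known proof lies in {\bf(c)}. A compactness argument for Monge-Amp\`ere potentials gives $\int_Mc_1(K_M)^n>0$. The holomorphic Morse inequalities show that $K_M$ is big, and Moishezon's theorem shows that $M$ is projective. Ampleness is then deduced from the base point free theorem and the cone theorem. The route through bigness and rational curves is also taken in the recent work of Wan \cite{Wan} on Hermitian metrics and in the solution of Kobayashi's ampleness conjecture \cite{OAI}, see \cite{Zhang26}. These results do not contain Theorem \ref{t-main}, because \eqref{e-negative} allows rational curves: any metric with $\Ric<0$ satisfies it with $\lambda<0$ once $\alpha/\beta$ is large.

We will use none of this machinery. After scaling \eqref{e-negative} so that $\beta=\frac12$, we study the K\"ahler metrics $\omega$ with
\begin{equation}\label{e-twisted}
\Ric(\omega)+\rho=t\omega_h-\omega,\qquad\text{where }\rho=\alpha\Ric(h)+\ddb\phi.
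\end{equation}
They exist for $t$ in a half-line $(T,\infty)$, and $\tr_\omega\omega_h$ must blow up as $t\to T$. If the theorem fails, then $T\ge0$, and we show that this trace stays bounded. For {\bf(a)} and {\bf(b)} the bound comes from the maximum principle. This part is a shortened form of the argument of \cite{LNZ} which also covers $\alpha=0$ and $\phi\ne0$. The main new point is that \emph{the same bound holds in the quasi-negative case}. It follows from a mean value inequality of the type found by Guo-Phong-Sturm \cite{GPS}, of which we give a short proof from scratch. To our knowledge, this direct route to ampleness is new even for the holomorphic sectional curvature.

Only three classical theorems about a compact connected K\"ahler manifold $(M^n,\omega_0)$ will be quoted.
\begin{enumerate}
\item[(I)] (Aubin \cite{Aubin}, Yau \cite{Yau}) For $\e>0$ and $G\in C^\infty(M)$, there is $v\in C^\infty(M)$ with $\omega_0+\ddb v>0$ and $(\omega_0+\ddb v)^n=e^{\e v+G}\omega_0^n$. In particular, if $c_1(K_M)$ is a K\"ahler class, then $M$ has a K\"ahler-Einstein metric of negative scalar curvature.
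\item[(II)] (H\"ormander, Tian \cite[Proposition 2.1]{Tian}) There are $a,C>0$ such that $\int_Me^{-a(\psi-\max\psi)}\omega_0^n\le C$ for all $\psi\in C^\infty(M)$ with $\omega_0+\ddb\psi\ge0$.
\item[(III)] (Kodaira \cite{Kodaira}) If $c_1(L)$ is a K\"ahler class, then the holomorphic line bundle $L$ is ample and $M$ is projective.
\end{enumerate}

Section \ref{s-Schwarz} contains the one curvature computation that we need. In Section \ref{s-nef} we set up \eqref{e-twisted} and prove {\bf(a)} and {\bf(b)}. In Section \ref{s-quasi} we prove {\bf(c)}, and we note that $\alpha\ge0$ can be weakened to $(n+1)\alpha+2\beta>0$.

\section{On the Schwarz lemma for mixed curvature}\label{s-Schwarz}

From now on $\lambda\le0$. Dividing $\alpha,\beta,\phi,\lambda$ by $2\beta$, we assume that $\beta=\frac12$. With $\rho$ as in \eqref{e-twisted}, condition \eqref{e-negative} becomes
\begin{equation}\label{e-condition}
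|X|_h^2\,\rho(X,\bar X)+\tfrac12R(X,\bar X,X,\bar X)\le\lambda|X|_h^4.
\end{equation}
We identify a real $(1,1)$ form $\sqrt{-1}a_{i\bar j}dz^i\wedge d\bar z^j$ with the Hermitian form $(a_{i\bar j})$, and we write $\Delta_g=g^{i\bar j}\partial_i\partial_{\bar j}$. The next lemma combines the Chern-Lu computation \cite{Lu} with an averaging argument in the manner of Berger and Royden \cite{Royden}; compare \cite[Lemma 2.3]{CLT} and \cite[Lemma 2.2]{LNZ}.

\begin{lma}\label{l-Schwarz}
For any K\"ahler metric $g$ on $M$, the function $\Lambda=\tr_gh$ satisfies
\[
\Delta_g\log\Lambda\ge\frac1\Lambda\la\Ric(g)+\rho,\omega_h\ra_g+\tr_g\rho-\lambda\Lambda.
\]
\end{lma}

\begin{proof}
At a given point, take holomorphic normal coordinates for $g$ in which $h$ is diagonal. Differentiating $\Lambda=g^{i\bar j}h_{i\bar j}$ twice gives
\[
\Delta_g\Lambda=\la\Ric(g),\omega_h\ra_g-\sum_{i,k}R_{i\bar ik\bar k}+\sum_{i,j,k}\frac{|\partial_kh_{i\bar j}|^2}{h_{j\bar j}}.
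\]
By the Cauchy-Schwarz inequality, $|\partial\Lambda|_g^2\le\Lambda\sum_{i,k}|\partial_kh_{i\bar i}|^2/h_{i\bar i}$. Hence
\[
\Lambda\,\Delta_g\log\Lambda\ge\la\Ric(g),\omega_h\ra_g-\sum_{i,k}R_{i\bar ik\bar k}.
\]
Now average \eqref{e-condition} over $X\in\mathbb C^n$ with the standard Gaussian measure. The mean of $X^i\bar X^jX^k\bar X^l$ is $\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}$, and $R_{i\bar kk\bar i}=R_{i\bar ik\bar k}$, so
\[
\Lambda\tr_g\rho+\la\rho,\omega_h\ra_g+\sum_{i,k}R_{i\bar ik\bar k}\le\lambda\left(\Lambda^2+|\omega_h|_g^2\right)\le\lambda\Lambda^2.
\]
The last two displays give the lemma.
\end{proof}

\section{Non-positive and negative curvature}\label{s-nef}

In this section we prove parts {\bf(a)} and {\bf(b)}. Following \cite{WY1,TY}, we move along a line of K\"ahler classes to the boundary of the K\"ahler cone. Put
\[
\theta_t=t\omega_h-\Ric(h)-\rho,\qquad\text{so that}\quad[\theta_t]=t[\omega_h]+2\pi(1+\alpha)c_1(K_M).
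\]
The set of $t$ for which $[\theta_t]$ is a K\"ahler class is an open half-line $(T,\infty)$. If $T\le0$, then $K_M$ is nef. If $T<0$, then $c_1(K_M)$ is a K\"ahler class, and every conclusion of Theorem \ref{t-main} holds by (I) and (III). So \emph{we assume from now on that $T\ge0$}. We must show that $T=0$, and reach a contradiction in cases {\bf(b)} and {\bf(c)}.

Let $T<t\le T+1$, and fix $A>0$ with $\theta_{T+1}\le A\omega_h$. The letter $C$ will denote positive constants independent of $t$. Applying (I) to a K\"ahler form in $[\theta_t]$, we find $u=u_t\in C^\infty(M)$ with
\begin{equation}\label{e-MA}
\omega:=\theta_t+\ddb u>0,\qquad\omega^n=e^u\omega_h^n.
\end{equation}
Let $g$ be the metric of $\omega$. Since $\Ric(g)=\Ric(h)-\ddb u$, it solves \eqref{e-twisted}. Define
\[
\Lambda=\tr_gh,\qquad F=\log\Lambda-\frac{\alpha u+\phi}{1+\alpha},\qquad b=1+\frac{n\alpha}{1+\alpha},\qquad\kappa=\frac{bT}n-\lambda.
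\]
The function $\kappa$ is continuous, non-negative and independent of $t$. For $\phi=0$, equation \eqref{e-MA} and the function $F$ agree with those of \cite{LNZ} after a rescaling.

\begin{lma}\label{l-main}
For $T<t\le T+1$ we have
\begin{gather}
\Delta_gF\ge\kappa\Lambda-b,\label{e-key}\\
u\le C,\qquad\Lambda\ge e^{-u/n},\label{e-u}\\
\log\Lambda-C\le F\le b\log\Lambda+C.\label{e-F}
\end{gather}
Moreover, $\max_MF\to\infty$ as $t\to T$.
\end{lma}

\begin{proof}
We have $\rho=\alpha\Ric(g)+\ddb(\alpha u+\phi)$. Adding $\alpha\rho$ to both sides and using \eqref{e-twisted}, we get
\[
(1+\alpha)\rho=\alpha(t\omega_h-\omega)+\ddb(\alpha u+\phi).
\]
In Lemma \ref{l-Schwarz}, use \eqref{e-twisted} for the first term and this identity for the second. Since $|\omega_h|_g^2\ge\Lambda^2/n$ and $t>T\ge0$,
\[
\Delta_gF\ge\Big(\frac{t\Lambda}n-1\Big)+\frac{\alpha}{1+\alpha}(t\Lambda-n)-\lambda\Lambda
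=\Big(\frac{bt}n-\lambda\Big)\Lambda-b\ge\kappa\Lambda-b.
\]

At a maximum point of $u$ we have $0<\omega\le\theta_t\le A\omega_h$, so $u\le n\log A$ on $M$. The AM-GM inequality gives $\Lambda\ge ne^{-u/n}$. This proves \eqref{e-u}. Thus $-n\log\Lambda\le u\le C$, which gives \eqref{e-F}.

Finally, $\omega\ge\Lambda^{-1}\omega_h$. The form $\omega-(t-T)\omega_h$ lies in $[\theta_T]$, so it cannot be positive everywhere. Hence $\max_M\Lambda\ge(t-T)^{-1}$, and $\max_MF\to\infty$ by \eqref{e-F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main} {\bf(a)} and {\bf(b)}]
Suppose that $T>0$ or that $\lambda<0$. In either case $\min_M\kappa>0$. At a maximum point of $F$, \eqref{e-key} gives $\Lambda\le b/\min_M\kappa$. So $\max_MF\le C$ by \eqref{e-F}, which contradicts Lemma \ref{l-main}.
\end{proof}

\section{Quasi-negative curvature}\label{s-quasi}

In this section we prove {\bf(c)}. We keep the setting of Section \ref{s-nef} and let $\lambda$ be quasi-negative, so that $\kappa\not\equiv0$. We will again show that $F\le C$, first in an integral sense and then pointwise.

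By (II) for the form $A\omega_h\ge\theta_t$, there is $\e\in(0,1]$, independent of $t$, such that
\begin{equation}\label{e-alpha}
\int_Me^{-2\e(\psi-\max\psi)}\omega_h^n\le C\qquad\text{whenever }\theta_t+\ddb\psi>0.
\end{equation}
The integral bound comes from integrating \eqref{e-key}, as in \cite{DT,WY2}. We use \eqref{e-alpha} in place of their compactness argument; see \cite{ZZ,Wan} for related estimates.

\begin{lma}\label{l-integral}
Let $\delta=\e/(1+\e)$. Then $\int_M\omega^n\ge C^{-1}$ and $\int_M\Lambda^\delta\omega_h^n\le C$.
\end{lma}

\begin{proof}
Let $m=\max_Mu$. For any continuous $G\ge0$, H\"older's inequality and \eqref{e-alpha} give
\begin{equation}\label{e-Holder}
\begin{split}
\int_MG^\delta\omega_h^n&\le\Big(\int_MGe^{u-m}\omega_h^n\Big)^\delta\Big(\int_Me^{-\e(u-m)}\omega_h^n\Big)^{1-\delta}\\
&\le C\Big(e^{-m}\int_MG\,\omega^n\Big)^\delta.
\end{split}
\end{equation}
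Taking $G=\kappa$, we get $\int_M\kappa\,\omega^n\ge C^{-1}e^m$. Now use $\Lambda\ge e^{-m/n}$, and integrate \eqref{e-key} against $\omega^n$:
\[
C^{-1}e^{m-m/n}\le\int_M\kappa\Lambda\,\omega^n\le b\int_M\omega^n\le Ce^m.
\]
The two ends show that $m\ge-C$, and then the same chain gives $\int_M\omega^n\ge C^{-1}$. For the second bound, take $G=\Lambda$ in \eqref{e-Holder} and note that
\[
\int_M\Lambda\,\omega^n=n\int_M\omega_h\wedge\omega^{n-1}=n\int_M\omega_h\wedge\theta_t^{n-1}\le C.\qedhere
\]
\end{proof}

The next lemma is a variant of the mean value inequality of Guo-Phong-Sturm \cite{GPS}, see also Guedj-T\^o \cite{GT}. As in those papers, we compare with an auxiliary Monge-Amp\`ere equation, an idea of Chen-Cheng \cite{CC}. Our equation resembles the one used by Berman \cite{Berman} to approximate envelopes. It leads at once to a Moser type iteration, so that neither level sets nor an $L^\infty$ estimate for the potential are needed.

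\begin{lma}\label{l-mean}
If $f\in C^\infty(M)$ and $\Delta_gf\ge-1$, then
\[
\max_Me^f\le C\int_Me^f\omega_h^n,
\]
where $C$ is independent of $t$ and $f$.
\end{lma}

\begin{proof}
For $p\ge1$ let $I(p)=\int_Me^{pf}\omega_h^n$. The constants below are independent of $t$, $f$ and $p$. By (I) with $\omega_0=\omega$, $G=pf$ and unknown $v=\psi-u$, there is $\psi\in C^\infty(M)$ such that
\[
\omega':=\theta_t+\ddb\psi>0,\qquad(\omega')^n=e^W\omega^n,\qquad W:=pf+\e(\psi-u).
\]
At a maximum point of $W$, the AM-GM inequality gives
\[
0\ge\Delta_gW\ge-p+\e(\tr_g\omega'-n)\ge-p+\e n\big(e^{W/n}-1\big).
\]
Hence $e^W\le Cp^n$ on $M$. Since $u\le C$, it follows that $e^{pf}\le Cp^ne^{-\e\psi}$. Squaring and using \eqref{e-alpha}, we obtain
\[
I(2p)\le Cp^{2n}e^{-2\e\max\psi}.
\]
On the other hand, by Lemma \ref{l-integral}, Stokes' theorem and $u\le C$,
\[
C^{-1}\le\int_M\omega^n=\int_M(\omega')^n=\int_Me^{pf+\e\psi+(1-\e)u}\omega_h^n\le Ce^{\e\max\psi}I(p).
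\]
Eliminating $\max\psi$ gives $I(2p)\le C_1p^{2n}I(p)^2$. In terms of $J(p)=C_1(2p)^{2n}I(p)$, this says that $J(2p)\le J(p)^2$. Therefore
\[
\max_Me^f=\lim_{k\to\infty}J(2^k)^{1/2^k}\le J(1)=4^nC_1\int_Me^f\omega_h^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main} {\bf(c)}]
Let $f=\delta F/b$. Then $\Delta_gf\ge-1$ by \eqref{e-key}, and $e^f\le C\Lambda^\delta$ by \eqref{e-F}. Lemmas \ref{l-mean} and \ref{l-integral} give $\max_MF\le C$, which contradicts Lemma \ref{l-main}. So the assumption $T\ge0$ is false, and $c_1(K_M)$ is a K\"ahler class.
\end{proof}

\begin{rem}
Theorem \ref{t-main} holds whenever $\beta>0$ and $(n+1)\alpha+2\beta>0$, a range which also appears in \cite{Tang}. Indeed, let $\beta=\frac12$ and $-\frac1{n+1}<\alpha<0$. Then $1+\alpha>0$ and $0<b<1$. The bounds $-n\log\Lambda\le u\le C$ now give
\[
b\log\Lambda-C\le F\le\log\Lambda+C
\]
in place of \eqref{e-F}, and in the last proof we take $f=\delta F$. Nothing else changes. For $\beta>0$ this range is sharp. The Fubini-Study metric with holomorphic sectional curvature $2$ has $\mathcal C_{\alpha,\beta}(X)=((n+1)\alpha+2\beta)|X|^2$, so {\bf(a)} fails on $\mathbb{CP}^n$ when $(n+1)\alpha+2\beta\le0$.
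\end{rem}

\end{document}
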